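\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ez}{\epsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arccot}{arccot}

\title{Optimal Bonnet--Myers theorems on weighted Finsler manifolds and spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

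\begin{document}
\maketitle

\begin{abstract}
We determine the optimal diameter bound for weighted Finsler manifolds and Finsler spacetimes
whose weighted Ricci curvature is bounded below by an exponential of the weight function.
The bound covers every value of the exponent $\ez$, so that the $\ez$-range of
Lu--Minguzzi--Ohta can be removed from their Bonnet--Myers theorem.
Inside the $\ez$-range it is strictly smaller than theirs, except where theirs is already sharp.
Optimality is shown by Riemannian and Lorentzian examples in every dimension at least three.
As a special case we obtain the best constant in the Myers theorem of Wei--Wylie for bounded weights.
\end{abstract}

\section{Introduction}

A complete $n$-dimensional Riemannian manifold with $\Ric \ge K>0$ has diameter at most
$\pi\sqrt{(n-1)/K}$, and round spheres attain this value.
We are interested in the corresponding best constant when the manifold carries a
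\emph{weight function} $\psi$, and $\Ric$ is replaced by the \emph{weighted Ricci curvature}
$\Ric_N$ of \emph{effective dimension} $N$ (see \cite{BE} and Section~\ref{sc:pre}).

For $N \in [n,+\infty)$, the condition $\Ric_N \ge K$ gives the bound $\pi\sqrt{(N-1)/K}$,
by Qian \cite{Qi} in the Riemannian case and by Ohta \cite{Oh} in the Finsler case.
For $N=+\infty$ some control of $\psi$ is needed.
Assuming $|\psi| \le k$, Wei--Wylie \cite{WW} proved
\begin{equation}\label{eq:WW}
\diam(M) \le \bigg( \pi+\frac{4k}{n-1} \bigg) \sqrt{\frac{n-1}{K}}.
\end{equation}
After work of Limoncu \cite{Li}, this was improved by Tadano \cite{Ta} to
\begin{equation}\label{eq:Ta}
\diam(M) \le \sqrt{\pi^2+\frac{8\pi k}{n-1}}\, \sqrt{\frac{n-1}{K}}.
\end{equation}
For $N \le 1$ there are estimates by Wylie \cite{Wy1} and Ito \cite{It},
which grow exponentially in $k$.

A second line of research lets the curvature bound depend on $\psi$.
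It began with Wylie--Yeroshkin \cite{WY} for $N=1$ and Kuwae--Li \cite{KL} for $N<1$.
Lu--Minguzzi--Ohta \cite{LMO2} placed these results in a one-parameter family.
They assumed
\begin{equation}\label{eq:hyp}
\Ric_N \ge K\e^{\frac{4(\ez-1)}{n-1}\psi}, \qquad \e^{-\frac{2(\ez-1)}{n-1}\psi} \le b
\end{equation}
with $K,b>0$, $N \in (-\infty,1] \cup [n,+\infty]$, and $\ez$ in the \emph{$\ez$-range} of \cite{LMO1}.
For $N \ne n$, put
\[ \mu:=\frac{N-1}{N-n} \qquad (\mu:=1 \text{ for } N=+\infty). \]
Then the $\ez$-range is $\ez^2<\mu$ (or $\ez=0$ if $\mu=0$), and \cite[Theorem~3.6]{LMO2} reads
\begin{equation}\label{eq:LMO}
\diam(M) \le \frac{b\pi}{\sqrt{1-\ez^2/\mu}}\, \sqrt{\frac{n-1}{K}},
\end{equation}
where $\ez^2/\mu:=0$ if $\ez=0$.
The right hand side diverges at the boundary of the $\ez$-range.
Kuwae--Sakurai \cite{KS} studied equality in \eqref{eq:LMO} for Riemannian manifolds,
and found that it forces $\ez=0$.
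This leaves open what the best constant is, and what happens outside the $\ez$-range.

The present article answers both questions.
Our \emph{Bonnet--Myers theorem} (Theorem~\ref{th:BM}) shows that \eqref{eq:hyp} implies
\[ \diam(M) \le b\,\cD(\mu,\ez) \sqrt{\frac{n-1}{K}} \]
for \emph{every} $\ez \ne 1$ and every $N \in (-\infty,1] \cup (n,+\infty]$, where
\begin{equation}\label{eq:D}
\cD(\mu,\ez):=\begin{cases}
 \pi & \ez \le 1/2, \\
 \pi-2f(z^*) & 1/2<\ez<1, \\
 2f(z_*) & \ez>1,
\end{cases}
\qquad f(z):=\arctan z-\frac{\ez}{1-\ez}\,\frac{z}{1+z^2}.
\end{equation}
The numbers $z_* \le \sqrt{2\ez-1} \le z^*$ are determined by the planar system \eqref{eq:sys} below,
and both equal $\sqrt{2\ez-1}$ when $N=1$.
The constant $\cD(\mu,\ez)$ is optimal for every $n \ge 3$, even among Riemannian manifolds
(Theorem~\ref{th:opt}).
It is strictly smaller than the constant in \eqref{eq:LMO} throughout the $\ez$-range,
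except at $\ez=0$.
The unweighted constant $\pi$ is valid exactly for $\ez \le 1/2$,
and in this range the round sphere is the only Riemannian extremal (Theorem~\ref{th:Cheng}).
The interval $1<N<n$ admits no diameter bound (Proposition~\ref{pr:gap}).

We obtain, more generally, the optimal bound when $\psi$ takes values in a prescribed compact interval.
This includes the remaining exponent $\ez=1$, that is, $\Ric_N \ge K$ (Corollary~\ref{cr:const}).
For instance, the optimal form of \eqref{eq:WW} and \eqref{eq:Ta} is
\begin{equation}\label{eq:optWW}
\diam(M) \le \big( 4\arctan \e^{-\theta}+2\sinh\theta \big) \sqrt{\frac{n-1}{K}},
\qquad \sinh 2\theta-2\theta=\frac{8k}{n-1}.
\end{equation}
Moreover, \eqref{eq:WW} itself remains true under the weaker condition $\Ric_1 \ge K$,
and is then optimal.
The same constants govern the timelike diameter of weighted Finsler spacetimes
(Theorem~\ref{th:LBM}).

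All the upper bounds hold in dimension two as well,
but for $\ez>1/2$ we do not know whether they are optimal there.
We do not address the best constants in the Laplacian and volume comparison theorems of \cite{LMO2}.

The proof of \eqref{eq:LMO} first bounds a deformed length of a geodesic,
and then uses the bound on $\psi$.
We instead maximize the length itself, regarding $\psi$ as a control in the Riccati inequality.
Section~\ref{sc:pre} recalls this inequality,
and Section~\ref{sc:1D} solves the resulting one-dimensional problem.
Finsler manifolds are treated in Section~\ref{sc:F} and Finsler spacetimes in Section~\ref{sc:L}.

\section{Preliminaries for weighted Finsler manifolds}\label{sc:pre}

\subsection{Weighted Ricci curvature}

We work in the setting of \cite[\S\S 2, 3]{LMO2}, and refer to \cite{BCS} for Finsler geometry.
Let $(M,F)$ be a connected smooth Finsler manifold without boundary, of dimension $n \ge 2$.
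It need not be reversible.
If it is forward complete, then by the Hopf--Rinow theorem any two points are joined
by a minimal geodesic, and closed forward bounded sets are compact.
A \emph{weight function} is a smooth, positively $0$-homogeneous function
$\psi:TM \setminus 0 \lra \R$.
Smooth functions on $M$ are particular examples.

\begin{definition}[Weighted Ricci curvature]
For $v \in TM \setminus 0$, take the geodesic $\eta$ with $\dot\eta(0)=v$ and put
$\psi_\eta(t):=\psi(\dot\eta(t))$.
For $N \ne n$ we set
\[ \Ric_N(v):=\Ric(v)+\psi_\eta''(0)-\frac{\psi_\eta'(0)^2}{N-n}, \]
where the last term is omitted if $N=+\infty$.
\end{definition}

We leave out the limiting case $N=n$.
There a lower curvature bound makes $\psi$ constant along geodesics,
and the unweighted theorem is already optimal.

\subsection{Riccati inequality}

We use the unweighted \emph{Bishop inequality} (see the proof of \cite[Proposition~3.5]{LMO2}).
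Along a unit speed minimal geodesic $\eta:[0,l] \lra M$, there is a smooth positive function $h$
on $(0,l)$ such that
\begin{equation}\label{eq:Bishop}
h'' \le -\frac{\Ric(\dot\eta)}{n-1}h, \qquad \lim_{t \to 0}\frac{h'(t)}{h(t)}=+\infty.
\end{equation}
Here $h^{n-1}$ is the Jacobian of polar coordinates at $\eta(0)$,
and $(n-1)h'/h$ is the Laplacian of the distance from $\eta(0)$.

Throughout the article we write
\[ \gamma:=2\ez-1, \qquad w(\phi):=\e^{2(1-\ez)\phi}, \qquad
 P(\phi,X):=\e^{2\gamma\phi}+\e^{-2\phi}X^2. \]
The quantity $X$ in the next lemma goes back to \cite{Wy2,WY}.

\begin{lemma}\label{lm:Ricc}
Let $\eta$ and $h$ be as above, and put $\phi:=\psi_\eta/(n-1)$.
If $\Ric_N(\dot\eta) \ge (n-1)w(\phi)^{-2}$, then $X:=\e^{2\phi}(\phi'-h'/h)$ satisfies
\begin{equation}\label{eq:X}
X' \ge P(\phi,X)+\mu\e^{2\phi}(\phi')^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $y:=\e^{-2\phi}X=\phi'-h'/h$.
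By \eqref{eq:Bishop} and $\mu-1=(n-1)/(N-n)$,
\[ y'=\phi''-\frac{h''}{h}+(\phi'-y)^2
 \ge \frac{\Ric_N(\dot\eta)}{n-1}+(\mu-1)(\phi')^2+(\phi'-y)^2. \]
Hence
\begin{equation}\label{eq:y}
y' \ge w(\phi)^{-2}+y^2-2y\phi'+\mu(\phi')^2,
\end{equation}
which is equivalent to \eqref{eq:X}.
\end{proof}

\section{The one-dimensional problem}\label{sc:1D}

In this section we fix $\mu \ge 0$, $\ez \in \R$ and a compact interval $I=[\phi_-,\phi_+]$.
We put $\delta:=\phi_+-\phi_-$ and $w_\pm:=w(\phi_\pm)$.

\subsection{Admissible pairs}

\begin{definition}[Admissible pairs]
A pair of locally Lipschitz functions $\phi:[0,l) \lra I$ and $X:[0,l) \lra \R$ is
\emph{admissible}, of \emph{length} $l$, if $X(0)=0$ and \eqref{eq:X} holds almost everywhere.
We denote by $T(I)$ the supremum of the lengths of admissible pairs.
\end{definition}

For an admissible pair, $X$ is strictly increasing and $X' \ge C^{-1}(1+X^2)$ with $C=C(I,\ez)>0$.
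Therefore $T(I)<\infty$ and
\begin{equation}\label{eq:growth}
0 \le X(t) \le \frac{C}{l-t}.
\end{equation}
Besides $y=\e^{-2\phi}X$, we shall use $z:=w(\phi)y=\e^{-2\ez\phi}X$
and the parameter $\tau$ of \cite{LMO2}, given by $\td t=w(\phi)\,\td\tau$.
In this section a dot denotes $\td/\td\tau$.
Then \eqref{eq:X} is also equivalent to
\begin{equation}\label{eq:z}
\dot z \ge 1+z^2-2\ez z\dot\phi+\mu\dot\phi^2.
\end{equation}
The threshold $\ez=1/2$ comes from the identity
\begin{equation}\label{eq:dP}
\frac{\partial P}{\partial\phi}=2\e^{2\gamma\phi}(\gamma-z^2).
\end{equation}

\subsection{Model pairs}

In this subsection and the next, we assume $\gamma>0$ and $\mu>0$.
Consider the system
\begin{equation}\label{eq:sys}
\dot z=1+z^2-2\ez zq+\mu q^2, \qquad
\mu\dot q=\gamma(1-\mu q^2)-z^2+2\mu zq.
\end{equation}
It is the Euler--Lagrange system of our problem, with $q=\dot\phi$,
although we shall not rely on this fact.
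For $E:=1+z^2-\mu q^2$ and $Q:=\ez z-\mu q$, direct differentiation gives
\begin{equation}\label{eq:EQ}
\dot E=2(z-\gamma q)E, \qquad \dot Q=(1-\ez)E+2(z-\ez q)Q.
\end{equation}

The solution starting at $(z_0,0)$, $z_0 \in [0,\sqrt\gamma)$, enters the half-plane $\{q>0\}$.
If it returns to $\{q=0\}$, we call its part up to the first return an \emph{arch}.
We then denote the point of return by $(z_1,0)$,
and call $H(z_0):=\int q\,\td\tau$, taken over the arch, its \emph{height}.
We regard the point $(\sqrt\gamma,0)$ as an arch of duration and height zero, with $z_1=\sqrt\gamma$.
Let $\cZ \subset [0,\sqrt\gamma]$ be the set of those $z_0$ which start an arch, and put
\begin{equation}\label{eq:zstar}
z_*:=\inf\cZ, \qquad z^*:=\sup_{z_0 \in \cZ}z_1.
\end{equation}

\begin{lemma}\label{lm:arch}
\begin{enumerate}[{\rm (i)}]
\item Along an arch we have $z \ge 0$ and $E>0$. If $z_0<\sqrt\gamma$, then $z_1>\sqrt\gamma$.
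\item The set $\cZ$ is open in $[0,\sqrt\gamma]$.
The duration, $z_1$ and $H$ are continuous on $\cZ$.
\item We have $H(z_0) \to \infty$ when $z_0 \in \cZ$ tends to a point outside $\cZ$.
\item If $\gamma \ge \sqrt\mu$, then $z>\sqrt\mu\,q$ along every arch. In particular, $0 \notin \cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Any solution starting at $(z_0,0)$ with $z_0 \ge 0$ has $z>0$ at later times,
since $\dot z>0$ where $z=0$.
It has $E>0$ by \eqref{eq:EQ}.
At the return we have $\dot q \le 0$, and so $z_1 \ge \sqrt\gamma$.
At $(\sqrt\gamma,0)$ we have $\dot q=0$ and $\mu\ddot q=-2z\dot z<0$,
so the orbit through this point lies in $\{q<0\}$ just before and after it.
Hence $z_1 \ne \sqrt\gamma$.

(ii) At $z_0<\sqrt\gamma$ this follows from continuous dependence,
since both ends of the arch are transversal to $\{q=0\}$.
The solution from $(\sqrt\gamma,0)$ has $q<0$ at small positive times.
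Thus the solutions from nearby $z_0<\sqrt\gamma$ return, in a time which tends to $0$.

(iii) Take a solution which does not return, with maximal interval $[0,\tau_1)$.
By continuous dependence it suffices to show that $\Phi(\tau):=\int_0^\tau q$ is unbounded.
Suppose that $\Phi$ is bounded.
The function $Y:=\e^{2\ez\Phi}z$ then satisfies $\dot Y \ge C^{-1}(1+Y^2)$, so $\tau_1<\infty$.
Since the solution is unbounded and $\mu q^2<1+z^2$, we have $z \to \infty$ as $\tau \to \tau_1$.
From $\dot z \le 2(1+z^2)$ we get $\frac{\td}{\td\tau}\log(1+z^2) \le 4z$,
and hence $\int_0^{\tau_1}z\,\td\tau=\infty$.
The positive function $r:=q/z$ is bounded near $\tau_1$, and $\dot z \ge -2\ez zq$ yields
\[ \mu\dot r \le \frac{\gamma}{z}-z+2\mu(1+\ez r)q. \]
Integrating, we find $r \to -\infty$, a contradiction.

(iv) The function $Z:=z-\sqrt\mu\,q$ satisfies
\begin{equation}\label{eq:Z}
\dot Z=1-\frac{\gamma}{\sqrt\mu}+Z\bigg( Z+\frac{z}{\sqrt\mu}-\gamma q \bigg).
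\end{equation}
If $\gamma \ge \sqrt\mu$, then the condition $Z \le 0$ is preserved forward in time.
But $Z=z_1>0$ at the end of the arch.
\end{proof}

\begin{definition}[Models]\label{df:model}
Given $z_0 \in \cZ$, define a curve $(\bar z,\bar q)(\tau)$, $\tau \in [0,\Lambda)$, in three pieces.
First $(\bar z,\bar q)=(\tan\tau,0)$ until $\bar z=z_0$.
Then the curve follows the arch to $(z_1,0)$.
Finally $(\bar z,\bar q)=(\cot(\Lambda-\tau),0)$, from $\bar z=z_1$ to $\bar z=\infty$.
Put
\[ \bar\phi(\tau):=\phi_+-\int_\tau^\Lambda \bar q, \qquad \bar w:=w(\bar\phi), \qquad
 \bar X:=\e^{2\ez\bar\phi}\bar z, \qquad t:=\int_0^\tau \bar w. \]
The pair $(\bar\phi,\bar X)$, as a function of $t$, is called the \emph{model} of $z_0$.
It is \emph{adapted} to $I$ if either $H(z_0)=\delta$, or $z_0=0$ and $H(0)<\delta$.
\end{definition}

By Lemma~\ref{lm:arch}, the component of $\cZ$ containing $\sqrt\gamma$ is either $[0,\sqrt\gamma]$,
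or a half-open interval which $H$ maps onto $[0,\infty)$.
Hence an adapted model exists.
It is admissible, with equality in \eqref{eq:X}, and its length is
$\bar T:=\int_0^\Lambda \bar w\,\td\tau$.

We collect the identities needed below.
Put $\omega:=\gamma-\bar z^2$ on the first and last pieces, and $\omega:=0$ on the arch.
For an adapted model, Lemma~\ref{lm:arch}(i) gives
\begin{equation}\label{eq:omega}
\omega \cdot (\phi-\bar\phi) \ge 0 \qquad \text{for all } \phi \in I.
\end{equation}
From now on $E$ and $Q$ are evaluated along the model.
On all three pieces, \eqref{eq:sys} holds with $-\omega$ added to the right hand side
of the second equation, and $\omega\bar q=0$.
Thus \eqref{eq:EQ} holds with $\omega$ added to $\dot Q$.
For $R:=\bar w/E>0$ it follows that
\begin{equation}\label{eq:R}
\dot R=-2(\bar z-\ez\bar q)R, \qquad
\frac{\td(RQ)}{\td\tau}=(1-\ez)\bar w+R\omega, \qquad
\frac{\td(R\bar z)}{\td\tau}=2R-\bar w.
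\end{equation}
On the last piece we have
\begin{equation}\label{eq:end}
R=w_+\sin^2(\Lambda-\tau), \qquad Q=\ez\bar z=\ez\cot(\Lambda-\tau), \qquad
\bar T-t=w_+(\Lambda-\tau).
\end{equation}

\subsection{Comparison with the models}

We compare an admissible pair with a model by means of a monotone quantity.
According to the values of $\gamma$ and $\mu$,
the two pairs are matched either at equal values of $t$ or at equal values of $\tau$.
The exponential factor in the first comparison is related to the test fields used in \cite{Wy1,It}.

\begin{proposition}\label{pr:A}
Suppose that $\gamma \ge 1$ or $\gamma<\sqrt\mu$, and take a model adapted to $I$.
Then every admissible pair has length $l \le \bar T$, with equality only for this model.
\end{proposition}

\begin{proof}
Assume $l \ge \bar T$, and regard all functions as functions of $t \in [0,\bar T)$.
Put $\bar y:=\bar z/\bar w$ and
\[ \rho:=\bar wR, \qquad \alpha:=\rho(\bar y-\mu\bar\phi')=RQ+(1-\ez)R\bar z. \]
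By \eqref{eq:R},
\[ \rho'=-2(\bar y-\bar\phi')\rho, \qquad \alpha'=\rho\bar w^{-2}(1-\gamma+\omega). \]
Let $\xi:=\phi-\bar\phi$ and $\zeta:=y-\bar y$.
Subtracting the equality for the model from \eqref{eq:y}, we obtain
\[ (\rho\zeta)' \ge \rho\bar w^{-2}\big( \e^{-2(1-\gamma)\xi}-1 \big)-2\alpha\xi'
 +\rho\big( \zeta^2-2\zeta\xi'+\mu(\xi')^2 \big). \]
Choose $j:=1$ if $\gamma \ge 1$, and $j:=1-\gamma$ otherwise.
Put $p:=1-(1-\gamma)/j$ and
\[ S:=\e^{2j\xi}, \qquad G:=\rho S\zeta+\alpha\frac{S-1}{j}. \]
Then
\begin{equation}\label{eq:GA}
G' \ge \rho S\big( \zeta^2-2(1-j)\zeta\xi'+\mu(\xi')^2 \big)
 +\frac{\rho}{\bar w^2}\big( S^p-1-p(S-1) \big)+\frac{\rho}{\bar w^2}\,\frac{\omega(S-1)}{j}.
\end{equation}
The quadratic form in the first term is positive-definite, because $(1-j)^2<\mu$.
The second term is nonnegative, because $p=\gamma \ge 1$ or $p=0$.
The third is nonnegative by \eqref{eq:omega}.

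Now $G(0)=0$, since $\zeta(0)=\alpha(0)=0$.
By \eqref{eq:growth} and \eqref{eq:end}, also $G(t) \to 0$ as $t \to \bar T$.
Hence all three terms in \eqref{eq:GA} vanish almost everywhere.
The first gives $\zeta=\xi'=0$, and the third gives $\xi=0$ on the last piece.
Thus the pair coincides with the model on $[0,\bar T)$.
Since $\bar X$ is unbounded, $l=\bar T$.
\end{proof}

In the remaining range we first treat pairs which start at the bottom of $I$.

\begin{proposition}\label{pr:B}
Suppose that $\sqrt\mu \le \gamma<1$, and take a model adapted to $I$.
Then every admissible pair with $\phi(0)=\phi_-$ has length $l \le \bar T$,
with equality only for this model.
\end{proposition}

\begin{proof}
By Lemma~\ref{lm:arch}(iv), we have $\bar\phi(0)=\phi_-$ and $E>1$ on $(0,\Lambda)$.
Parametrize the given pair by its own parameter $\tau$,
translated so that it ranges over an interval $[\tau_0,\Lambda)$.
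On $[\tau_1,\Lambda)$, where $\tau_1:=\max\{\tau_0,0\}$, put
\[ \xi:=\phi-\bar\phi, \qquad \zeta:=z-\bar z, \qquad S:=\e^{2\ez\xi}, \qquad
 G:=RS\zeta+RQ\frac{S-1}{\ez}. \]
By \eqref{eq:z},
\[ \dot\zeta \ge 2(\bar z-\ez\bar q)\zeta-2Q\dot\xi+\zeta^2-2\ez\zeta\dot\xi+\mu\dot\xi^2, \]
and then \eqref{eq:R} yields
\[ \dot G \ge RS(\zeta^2+\mu\dot\xi^2)+\frac{1-\ez}{\ez}\bar w(S-1)+\frac{R\omega(S-1)}{\ez}. \]
We have $w(\phi)=\bar wS^{(1-\ez)/\ez}$ and $0<(1-\ez)/\ez<1$.
By concavity, the second term is at least $w(\phi)-\bar w$.
Since $G \to 0$ as $\tau \to \Lambda$ by \eqref{eq:growth} and \eqref{eq:end}, we arrive at
\begin{equation}\label{eq:GB}
\int_{\tau_1}^\Lambda \big( w(\phi)-\bar w \big)\,\td\tau \le -G(\tau_1).
\end{equation}

Suppose first that $\tau_0>0$.
At $\tau_0$ we have $z=0$ and $S \le 1$, so that
\[ -G(\tau_0)=R\bar z+\frac{\mu R\bar q(S-1)}{\ez} \le R\bar z
 =\int_0^{\tau_0}(2R-\bar w)\,\td\tau<\int_0^{\tau_0}\bar w\,\td\tau, \]
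where we used \eqref{eq:R} and $E>1$.
Together with \eqref{eq:GB}, this gives $l<\bar T$.

Suppose next that $\tau_0 \le 0$, and let $t_1$ be the value of $t$ at $\tau=0$ for the given pair.
At $\tau=0$ we have $R=w_-$ and $Q=\bar z=0$.
Hence
\[ G(0)=\e^{-2\gamma\phi_-}X(t_1) \ge t_1, \]
because $X'>\e^{2\gamma\phi_-}$ almost everywhere.
The inequality is strict if $t_1>0$.
Thus \eqref{eq:GB} gives $l-t_1-\bar T \le -t_1$, that is, $l \le \bar T$.
Equality forces $\tau_0=0$ and $\zeta=\dot\xi=0$.
As $\xi(0)=0$, the pair is then the model.
\end{proof}

\subsection{The optimal constants}

We return to arbitrary $\mu \ge 0$ and $\ez \in \R$.

\begin{theorem}[Longest pair]\label{th:1D}
There is exactly one admissible pair $(\bar\phi,\bar X)$ of length $T(I)$.
It satisfies \eqref{eq:X} with equality,
and $\bar\phi$ is Lipschitz and equal to $\phi_+$ near $T(I)$.
More precisely, the following hold.
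\begin{enumerate}[{\rm (i)}]
\item If $\ez \le 1/2$, then $\bar\phi \equiv \phi_+$ and $T(I)=\pi w_+/2$.
\item If $\ez>1/2$ and $\mu=0$, then
\[ T(I)=w_-\arctan\sqrt\gamma+w_+\arccot\sqrt\gamma
 +\sqrt\gamma\int_{\phi_-}^{\phi_+}w(\phi)\,\td\phi. \]
\item If $\ez>1/2$ and $\mu>0$, then $\cZ$ is an interval on which $H$ is strictly decreasing.
There is exactly one model adapted to $I$, and it is the longest pair.
\end{enumerate}
In {\rm (ii)} and {\rm (iii)}, $\bar\phi$ is not of class $C^2$ if $\delta>0$.
\end{theorem}

\begin{proof}
(i), (ii) Put $P_I(X):=\min_{\phi \in I}P(\phi,X)$.
Every admissible pair satisfies $X' \ge P_I(X)$, and hence
\begin{equation}\label{eq:PI}
l \le \int_0^\infty \frac{\td X}{P_I(X)}.
\end{equation}
By \eqref{eq:dP}, the minimum defining $P_I(X)$ is attained at a unique $\phi$ when $X>0$.
If $\gamma \le 0$, this is $\phi_+$.
If $\gamma>0$, it is the point of $I$ nearest to the solution of $X=\sqrt\gamma\,\e^{2\ez\phi}$.
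In both (i) and (ii), the term $\mu(\phi')^2$ vanishes when this minimizer is chosen.
Thus equality in \eqref{eq:PI} holds for exactly one pair,
given by $X'=P_I(X)$ and this choice of $\phi$.
Where $\phi$ is constant we have $\td X/P=w\,\td z/(1+z^2)$.
Along $X=\sqrt\gamma\,\e^{2\ez\phi}$ we have $\td X/P=\sqrt\gamma\,w\,\td\phi$.
This gives the formulas.
In (ii) with $\delta>0$, $\bar\phi'$ jumps when $\bar\phi$ reaches $\phi_+$.

(iii) Two models of the same height $\delta$ are both adapted to $I$, and both start at $\phi_-$.
They coincide by Proposition~\ref{pr:A} or \ref{pr:B}, so $H$ is injective.
By the observation after Definition~\ref{df:model}, $\cZ$ is then connected and $H$ is strictly decreasing.
In particular, the adapted model is unique.
If $\delta>0$, then $\dot{\bar q}$ jumps from $(\gamma-z_1^2)/\mu<0$ to $0$ at the end of the arch.
In view of Proposition~\ref{pr:A}, it remains to prove maximality for $\sqrt\mu \le \gamma<1$.

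In this range $H:\cZ \lra [0,\infty)$ is a homeomorphism.
Hence the length $\bar T(u)$ of the model adapted to $[u,\phi_+]$ is continuous in $u \le \phi_+$.
We claim that it is strictly decreasing.
For this model, choose $t_0>0$ such that $\bar\phi=u$ and $\bar z^2 \le \gamma/2$ on $[0,t_0]$.
Keep $\bar X$, and replace $\bar\phi$ by $u-s(t_0-t)^2$ on $[0,t_0]$, with $s>0$ small.
By \eqref{eq:dP}, $P$ decreases by at least $C^{-1}s(t_0-t)^2$,
while the last term of \eqref{eq:X} increases by at most $Cs^2(t_0-t)^2$.
So the new pair is admissible for $[u-st_0^2,\phi_+]$ and starts at the bottom of this interval.
It is not the adapted model, which is constant near $t=0$.
Proposition~\ref{pr:B} gives $\bar T(u)<\bar T(u-st_0^2)$ for all small $s>0$.
Thus, on any compact interval, $\bar T$ attains its maximum only at the left endpoint,
which proves the claim.

Now let $(\phi,X)$ be any admissible pair.
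If $X$ is bounded, we obtain a strictly longer pair by stopping shortly before $l$
and continuing with constant $\phi$, and equality in \eqref{eq:X}, until $X$ blows up.
So we may assume that $X$ is unbounded.
Let $t_2$ be the first time at which $z=\sqrt\gamma$,
and let $u=\phi(t_1)$ be the minimum of $\phi$ on $[0,t_2]$, with $t_1 \le t_2$.
Put
\[ \tilde\phi:=u \ \text{ on } [0,t_1], \qquad \tilde\phi:=\max\{\phi,u\} \ \text{ on } [t_1,l). \]
For $t \le t_1$ we have $\e^{-2\ez u}X(t) \le z(t_1) \le \sqrt\gamma$,
so $P(\cdot,X(t))$ is strictly increasing on $[u,\infty)$ by \eqref{eq:dP}.
For $t \ge t_2$ we have $\e^{-2\ez u}X(t) \ge z(t_2)=\sqrt\gamma$,
so $P(\cdot,X(t))$ is strictly decreasing on $(-\infty,u]$.
On $[t_1,t_2]$ we have $\tilde\phi=\phi$.
Therefore, on the open set where $\tilde\phi \ne \phi$,
we have $P(\tilde\phi,X)<P(\phi,X)$ and $\tilde\phi'=0$.
It follows that $(\tilde\phi,X)$ is admissible for $[u,\phi_+]$, and Proposition~\ref{pr:B} gives
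\[ l \le \bar T(u) \le \bar T(\phi_-). \]
If $l=\bar T(\phi_-)$, then $u=\phi_-$ and $(\tilde\phi,X)$ is the model.
Since the model satisfies \eqref{eq:X} with equality, we then have $\tilde\phi=\phi$.
\end{proof}

\begin{corollary}\label{cr:two}
If smooth functions $\phi:(0,l) \lra I$ and $X:(0,l) \lra \R$ satisfy \eqref{eq:X},
then $l \le 2T(I)$.
Equality implies $\phi(t)=\bar\phi(|t-l/2|)$.
\end{corollary}

\begin{proof}
If $X(t_0)=0$, apply Theorem~\ref{th:1D} to the pairs $(\phi(t_0 \pm t),\pm X(t_0 \pm t))$.
If $X>0$ everywhere, then $(\phi(t_0+t),X(t_0+t)-X(t_0))$ is admissible for each $t_0$,
and so $l \le T(I)$.
The case $X<0$ is symmetric.
\end{proof}

We next evaluate $T(I)$.
For $\mu=0$ and $\gamma>0$, we set $z_0=z_1=z_*=z^*:=\sqrt\gamma$.
Together with \eqref{eq:zstar}, this completes the definition \eqref{eq:D} of $\cD(\mu,\ez)$.

\begin{proposition}\label{pr:D}
Let $\ez \ne 1$.
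If $\ez>1/2$, and $z_0,z_1$ belong to the model adapted to $I$, then
\begin{equation}\label{eq:T}
T(I)=w_-f(z_0)+w_+\Big( \frac{\pi}{2}-f(z_1) \Big).
\end{equation}
For every $\ez \ne 1$ and $b>0$,
the supremum of $2T(I)$ over all $I$ with $w \le b$ on $I$ is $b\,\cD(\mu,\ez)$.
\end{proposition}

\begin{proof}
For $\mu=0$, \eqref{eq:T} is Theorem~\ref{th:1D}(ii).
For $\mu>0$, the first and last pieces have lengths $w_-\arctan z_0$ and $w_+\arccot z_1$.
By \eqref{eq:R}, the length of the arch is the increment of $RQ/(1-\ez)$,
and $RQ=\ez\bar w\bar z/(1+\bar z^2)$ at its ends.
This gives \eqref{eq:T}.
(If the model does not start at $\phi_-$, then $z_0=0=f(z_0)$.)

The second assertion is clear for $\ez \le 1/2$, so let $\ez>1/2$.
Since $T(I)$ increases with $I$, the supremum is the limit as $\delta \to \infty$ with $\max_I w=b$.
We have $z_0 \to z_*$ by Theorem~\ref{th:1D}(iii).
The map $z_0 \longmapsto z_1$ is continuous and injective, hence decreasing, so $z_1 \to z^*$.
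If $\ez<1$, then $w_+=b$ and $w_- \to 0$.
In this case $z^*<\infty$, since $T(I) \ge \pi b/2$ and $f(\infty)=\pi/2$.
If $\ez>1$, then $w_-=b$ and $w_+ \to 0$.
As $f$ is bounded, the assertion follows from \eqref{eq:T}.
\end{proof}

\begin{proposition}\label{pr:one}
Let $\ez=1$.
If $\mu=0$, then $T(I)=\pi/2+\delta$.
If $\mu>0$, then
\begin{equation}\label{eq:one}
T(I)=\frac{\pi}{2}+\int_0^\theta \frac{k_\mu(x)}{\cosh x}\,\td x, \qquad
k_\mu(x):=\frac{\sinh^2x}{\mu\cosh^2x-\sinh^2x},
\end{equation}
where $\theta \ge 0$ is the unique number with $\tanh\theta<\sqrt\mu$ and
$\int_0^\theta k_\mu(x)\,\td x=\delta$.
\end{proposition}

\begin{proof}
The case $\mu=0$ is Theorem~\ref{th:1D}(ii).
For $\mu>0$, put $\nu:=1/\sqrt\mu$ and $Z_\pm:=z \pm \sqrt\mu\,q$.
Since $\gamma=1$, the system \eqref{eq:sys} decouples into
$\dot Z_\pm=(1 \pm \nu)+(1 \mp \nu)Z_\pm^2$ (compare \eqref{eq:Z}).
Thus $x_\pm:=\log Z_\pm$ solve
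\[ \dot x_\pm=2(\cosh x_\pm \mp \nu\sinh x_\pm). \]
Start at $z_0=\e^{-\theta}$, where $\nu\tanh\theta<1$.
By the symmetry $x \mapsto -x$, both $x_+$ and $x_-$ travel from $-\theta$ to $\theta$ in the same time,
and $x_+>x_-$ in between.
So we obtain an arch with $z_1=\e^\theta$.
Its duration is
\[ \frac12\int_{-\theta}^\theta \frac{\td x}{\cosh x-\nu\sinh x}
 =\int_0^\theta \frac{1+k_\mu(x)}{\cosh x}\,\td x, \]
and its height is
\[ \frac{\nu}{2}\int(Z_+-Z_-)\,\td\tau
 =\frac{\nu^2}{2}\int_{-\theta}^\theta \frac{\e^x\sinh x}{\cosh^2x-\nu^2\sinh^2x}\,\td x
 =\int_0^\theta k_\mu(x)\,\td x. \]
The height takes each value in $[0,\infty)$ exactly once.
The other two pieces have total length $2\arctan\e^{-\theta}=\pi/2-\int_0^\theta \td x/\cosh x$,
and \eqref{eq:one} follows.
\end{proof}

\section{Bonnet--Myers theorem on weighted Finsler manifolds}\label{sc:F}

In this section $\mu=(N-1)/(N-n)$, and $T(I)$ is the constant evaluated in Section~\ref{sc:1D}.

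\subsection{Diameter bound}

\begin{theorem}[Bonnet--Myers theorem]\label{th:BM}
Let $(M,F,\psi)$ be forward complete, $N \in (-\infty,1] \cup (n,+\infty]$, $\ez \in \R$ and $K>0$.
Suppose that
\begin{equation}\label{eq:curv}
\Ric_N(v) \ge KF^2(v)\e^{\frac{4(\ez-1)}{n-1}\psi(v)} \qquad \text{for all } v \in TM \setminus 0.
\end{equation}
\begin{enumerate}[{\rm (i)}]
\item If $\psi/(n-1)$ takes values in a compact interval $I$, then
\[ \diam(M) \le 2T(I)\sqrt{\frac{n-1}{K}}. \]
\item If $\ez \ne 1$ and $\e^{-\frac{2(\ez-1)}{n-1}\psi} \le b$, then
\[ \diam(M) \le b\,\cD(\mu,\ez)\sqrt{\frac{n-1}{K}}. \]
\end{enumerate}
In both cases $M$ is compact with finite fundamental group.
For $\ez>1/2$ the inequalities are strict, provided in {\rm (i)} that $I$ is not a point.
\end{theorem}

\begin{proof}
Multiplying $F$ by a constant, we may assume $K=n-1$.
Let $\eta$ be a unit speed minimal geodesic of length $l$.
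In (i), Lemma~\ref{lm:Ricc} and Corollary~\ref{cr:two} give $l \le 2T(I)$.
If $\ez>1/2$ and $I$ is not a point, then $l<2T(I)$,
because $\psi_\eta$ is smooth and $\bar\phi$ is not.
In (ii), the values of $\psi_\eta/(n-1)$ lie in a nondegenerate compact interval on which $w \le b$.
We apply the same argument to this interval and use Proposition~\ref{pr:D}.

By the Hopf--Rinow theorem, the diameter bounds follow and $M$ is compact.
The diameter is therefore attained, which gives the strict inequalities.
The universal cover satisfies the same hypotheses, so it is compact as well.
\end{proof}

\begin{remark}\label{rm:compare}
(a) Since $T(I)$ is non-increasing in $\mu$, we have the elementary bound
\[ \cD(\mu,\ez) \le \cD(0,\ez)=\begin{cases}
 2\arccot\sqrt{2\ez-1}+\dfrac{\sqrt{2\ez-1}}{1-\ez} & 1/2<\ez<1, \\[3mm]
 2\arctan\sqrt{2\ez-1}+\dfrac{\sqrt{2\ez-1}}{\ez-1} & \ez>1.
\end{cases} \]
On the other hand, $\cD(\mu,\ez)>\pi$ for $\ez>1/2$,
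because a pair with constant $\phi$ is not the longest one.

(b) Let $0<\ez^2<\mu$ and $\ez \ne 1$, and put $\kappa:=1-\ez^2/\mu$.
Then $\cD(\mu,\ez)<\pi/\sqrt\kappa$, so that \eqref{eq:LMO} is strictly improved.
This is clear for $\ez \le 1/2$.
For $1/2<\ez<1$, a model satisfies $\dot{\bar z} \ge 1+\kappa\bar z^2$, and hence
\[ \frac{\cD(\mu,\ez)}{2} \le \int_0^{z^*}\frac{\td z}{1+\kappa z^2}
 +\int_{z^*}^\infty \frac{\td z}{1+z^2}<\frac{\pi}{2\sqrt\kappa}. \]
For $\ez>1$ and $w \le 1$, \eqref{eq:y} gives $y' \ge 1+(1-1/\mu)y^2$,
and so $\cD(\mu,\ez) \le \pi/\sqrt{1-1/\mu}<\pi/\sqrt\kappa$.
\end{remark}

\begin{example}
The curvature bound of Kuwae--Li \cite{KL} is the case $N<1$ and $\ez=\mu$.
If $2-n \le N<1$, then $\ez \le 1/2$ and $\cD=\pi$.
If $N<2-n$, put $A:=\cosh(2\sqrt\ez\,x)$ and $B:=\sinh(2\sqrt\ez\,x)$.
Differentiation shows that the solution of \eqref{eq:sys} through the origin is
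\[ z=\frac{B-\sqrt\ez\,A\tanh x}{\sqrt{1-\ez}}, \qquad
 q=\frac{\sqrt\ez\,B-A\tanh x}{\sqrt{\ez(1-\ez)}}, \qquad
 \frac{\td x}{\td\tau}=\sqrt{\frac{1-\ez}{\ez}}\,A. \]
Hence $z^*=\sqrt{1-\ez}\,\sinh(2\sqrt\ez\,x_0)$,
where $x_0$ is the first positive root of $\tanh x=\sqrt\ez\,\tanh(2\sqrt\ez\,x)$.
For $N=4-3n$ this gives $\cD \approx 3.26$, whereas the constant in \eqref{eq:LMO} is $2\pi$.
\end{example}

For constant curvature bounds, Theorem~\ref{th:BM}(i) and Proposition~\ref{pr:one} give the following.

\begin{corollary}\label{cr:const}
Let $(M,F,\psi)$ be forward complete and $N \in (-\infty,1] \cup (n,+\infty]$.
Suppose that $\Ric_N \ge KF^2$ with $K>0$, and that $\sup\psi-\inf\psi \le (n-1)\delta$.
If $N=1$, then
\[ \diam(M) \le (\pi+2\delta)\sqrt{\frac{n-1}{K}}. \]
If $N \ne 1$, then, with $k_\mu$ and $\theta$ as in Proposition~$\ref{pr:one}$,
\[ \diam(M) \le \bigg( \pi+2\int_0^\theta \frac{k_\mu(x)}{\cosh x}\,\td x \bigg)\sqrt{\frac{n-1}{K}}. \]
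\end{corollary}

If $|\psi| \le k$, we take $\delta=2k/(n-1)$.
Then $N=1$ gives \eqref{eq:WW}, and $N=+\infty$, where $k_1=\sinh^2$, gives \eqref{eq:optWW}.
The latter is strictly smaller than \eqref{eq:Ta} for every $k>0$.
Indeed, $\td T/\td\delta=1/\cosh\theta$ and $T<(\pi/2)\cosh\theta$ for $\theta>0$,
so that $(2T)^2<\pi^2+4\pi\delta$.
The ratio of the two bounds tends to $\sqrt{2/\pi}$ as $k \to \infty$.
As $\delta \to \infty$, the bound in Corollary~\ref{cr:const} increases to $\pi\sqrt{(N-1)/K}$
for $n<N<+\infty$, and to infinity for the other values of $N$.

\subsection{Optimality}

We realize the longest pair approximately by warped products with small spherical fibers.
This is a familiar way of showing sharpness for weighted manifolds; see, for example, \cite{Mi}.

\begin{lemma}\label{lm:smooth}
For any $l_0<T(I)$, there are numbers $l>t_1>l_0$ and smooth even functions
$\phi:\R \lra I$ and $J:(-l,l) \lra (0,\infty)$ such that
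\begin{equation}\label{eq:J}
-\frac{J''}{J}+\phi''-(\mu-1)(\phi')^2=w(\phi)^{-2}.
\end{equation}
Moreover, $\phi=\phi_+$ on $[t_1,\infty)$,
and $J$ is a constant multiple of $\sin((l-t)/w_+)$ on $[t_1,l)$.
\end{lemma}

\begin{proof}
Choose $t_1 \in (l_0,T(I))$ such that $\bar\phi=\phi_+$ on a neighborhood of $[t_1,T(I))$.
Extend $\bar\phi$ by $\phi_+$ to $[0,\infty)$, then evenly to $\R$,
and let $\phi$ be its convolution with an even mollifier of small support.
Then $\phi$ is uniformly close to $\bar\phi$, and $\phi'$ is close to $\bar\phi'$ in $L^2$.
Let $X$ solve \eqref{eq:X} with equality and $X(0)=0$.
It is odd, and by Gronwall's inequality it exists on $[0,t_1]$ if the support is small enough.
After $t_1$ we have $y=\e^{-2\phi}X=w_+^{-1}\cot((l-t)/w_+)$ for some $l>t_1$.
Put $J(t):=\exp\int_0^t(\phi'-y)$.
Then $J''/J=\phi''-y'+(\phi'-y)^2$, and equality in \eqref{eq:y} gives \eqref{eq:J}.
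\end{proof}

Put $m:=n-1$, and consider $g=\td t^2+\varrho(t)^2g_{\Sph^m}$ with the weight $\psi=m\phi(t)$.
The quadratic form $\Ric_N$ has no mixed terms between $\partial_t$ and the sphere.
For a unit vector $e$ tangent to the sphere, we have (see \cite[Chapter~7]{ON})
\begin{equation}\label{eq:warp}
\begin{split}
\Ric_N(\partial_t) &=m\bigg( {-}\frac{\varrho''}{\varrho}+\phi''-(\mu-1)(\phi')^2 \bigg), \\
\Ric_N(e) &=-\frac{\varrho''}{\varrho}+(m-1)\frac{1-(\varrho')^2}{\varrho^2}
 +m\phi'\frac{\varrho'}{\varrho}.
\end{split}
\end{equation}

\begin{theorem}[Optimality]\label{th:opt}
Let $n \ge 3$, $N \in (-\infty,1] \cup (n,+\infty]$, $\ez \in \R$ and $K>0$,
and let $I$ be a compact interval.
For every $D<2T(I)\sqrt{(n-1)/K}$, there are a Riemannian metric on $\Sph^n$ of diameter greater than $D$
and a function $\psi \in C^\infty(\Sph^n)$ such that \eqref{eq:curv} holds
and $\psi/(n-1)$ takes values in $I$.
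Consequently, none of the constants in Theorem~$\ref{th:BM}$ and Corollary~$\ref{cr:const}$
can be lowered.
\end{theorem}

\begin{proof}
We may assume $K=m$.
Apply Lemma~\ref{lm:smooth} with $l_0=D/2$, and choose $t_2 \in (t_1,l)$ with $J'(t_2)<0$.
On $[-t_2,t_2]$ put $\varrho:=rJ$, where $r>0$ is a constant.
Then $\Ric_N(\partial_t)=mw(\phi)^{-2}$ by \eqref{eq:J}.
Since $m \ge 2$, $\Ric_N(e)$ tends uniformly to $+\infty$ as $r \to 0$.
Hence \eqref{eq:curv} holds on this part for small $r$.

It remains to close the two ends.
On $[t_1,t_2]$, the quantity $(\varrho')^2+\varrho^2/w_+^2$ is a constant $a$,
and $a<1$ for small $r$.
Choose a smooth non-increasing function $\chi$ on $[0,\infty)$
which equals $1$ near $0$ and equals $a$ on $[\varrho(t_2)/2,\infty)$.
Continue $\varrho$ beyond $t_2$ by
\[ \varrho'=-\sqrt{\chi(\varrho)-\varrho^2/w_+^2}. \]
The radicand is at least $\varrho'(t_2)^2>0$.
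So $\varrho$ is smooth and reaches $0$ at a finite time $l'$,
near which $\varrho=w_+\sin((l'-t)/w_+)$.
On $[t_2,l')$ we have $\phi=\phi_+$ and
\[ -\frac{\varrho''}{\varrho}=\frac{1}{w_+^2}-\frac{\chi'(\varrho)}{2\varrho} \ge \frac{1}{w_+^2},
 \qquad \frac{1-(\varrho')^2}{\varrho^2} \ge \frac{1}{w_+^2}. \]
Thus \eqref{eq:curv} holds there too.
Extending $\varrho$ evenly, we obtain a smooth metric on $\Sph^n$ whose poles are at distance $2l'>D$.
The optimality of $\cD(\mu,\ez)$ follows from Proposition~\ref{pr:D}.
\end{proof}

The range of $N$ cannot be enlarged either, however small the oscillation of $\psi$ is.

\begin{proposition}\label{pr:gap}
Let $n \ge 3$, $1<N<n$, $\ez \in \R$ and $K>0$, and let $I$ be an interval which is not a point.
Then $\R \times \Sph^{n-1}$ carries a complete Riemannian metric and a smooth function $\psi$
such that \eqref{eq:curv} holds and $\psi/(n-1)$ takes values in $I$.
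\end{proposition}

\begin{proof}
We may assume $K=m$, and now $\mu<0$.
Take $\sigma>0$ with $\log\sigma$ in the interior of $I$, and define $\phi$ and $X$ by
\[ \e^{\phi}:=\sigma+s\sin\lambda t, \qquad X:=\frac{\mu s^2\lambda}{4}\sin 2\lambda t. \]
Then $X'-\mu\e^{2\phi}(\phi')^2=|\mu|s^2\lambda^2/2$,
while $P(\phi,X) \le C(1+s^4\lambda^2)$ for small $s$.
Hence \eqref{eq:X} holds on $\R$ if we first choose $s>0$ small and then $\lambda$ large.
The function $y=\e^{-2\phi}X$ is $\cos\lambda t$ times a function of $\sin\lambda t$,
so $J:=\exp\int_0^t(\phi'-y)$ is periodic.
It satisfies \eqref{eq:J} with $\ge$ in place of equality.
By \eqref{eq:warp}, $\varrho:=rJ$ has the required properties for small $r>0$.
\end{proof}

\subsection{Maximal diameter theorem}

For $\ez>1/2$, the bound in Theorem~\ref{th:BM}(ii) is never attained.
For $\ez \le 1/2$, it is attained in every dimension $n \ge 2$ by a round sphere with constant weight.
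We show that there is no other Riemannian extremal.
The case $\ez=0$ is due to Kuwae--Sakurai \cite{KS}, whose use of the maximum principle we follow.

\begin{theorem}[Maximal diameter theorem]\label{th:Cheng}
In Theorem~$\ref{th:BM}${\rm (ii)}, suppose that $M$ is Riemannian, $\psi \in C^\infty(M)$,
$\ez \le 1/2$ and $\diam(M)=b\pi\sqrt{(n-1)/K}$.
Then $\e^{-\frac{2(\ez-1)}{n-1}\psi} \equiv b$, and $M$ is a round sphere.
\end{theorem}

\begin{proof}
Adding a constant to $\psi$ and scaling the metric, we may assume $b=1$ and $K=n-1$.
Then $\phi:=\psi/(n-1) \le 0$.
Take $x_1,x_2 \in M$ at distance $\pi$, and put $u_i:=d(x_i,\cdot)$.
Along a minimal geodesic from $x_i$, \eqref{eq:X} and \eqref{eq:dP} give $X' \ge 1+X^2$.
As $X \to -\infty$ at $t=0$, we have $X \ge -\cot t$.
For $\Delta_\psi:=\Delta-\langle \nabla\psi,\nabla\,\cdot\, \rangle$, this means
\[ \Delta_\psi u_i \le (n-1)\e^{-2\phi}\cot u_i \]
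away from $x_i$ and its cut locus.

The set $W:=\{u_1+u_2=\pi\} \setminus \{x_1,x_2\}$ is nonempty and closed in $M \setminus \{x_1,x_2\}$.
Near a point of $W$, both $u_i$ are smooth with values in $(0,\pi)$, and $u_1+u_2 \ge \pi$.
Hence $\Delta_\psi(u_1+u_2) \le 0$ there, and $W$ is open by the strong maximum principle.
So every point of $M$ lies on a minimal geodesic of length $\pi$.
Corollary~\ref{cr:two}, applied with $I=[\min\phi,0]$, gives $\phi \equiv 0$.
Thus $\Ric \ge n-1$ and $\diam(M)=\pi$, and $M$ is the unit sphere by Cheng's theorem \cite{Ch}.
\end{proof}

\section{Bonnet--Myers theorem on weighted Finsler spacetimes}\label{sc:L}

We follow the conventions of \cite[\S\S 4, 5]{LMO2}.
Let $(M,L)$ be a Finsler spacetime of dimension $n+1$,
$\Omega$ the set of future-directed timelike vectors, and $F:=\sqrt{-2L}$ on $\Omega$.
The weight $\psi$ is a smooth, positively $0$-homogeneous function of future-directed causal vectors.
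The curvature $\Ric_N$ is defined by the same formula as before, with the denominator $N-n$.
The \emph{timelike diameter} $\diam(M)$ is the supremum of the Lorentz--Finsler distance $d$.
Because of the shift in dimension, in this section we put
\[ \mu:=\frac{N}{N-n} \qquad (\mu:=1 \text{ for } N=+\infty). \]

We need two known facts.
If $M$ is globally hyperbolic and $d(x,y)>0$,
then $x$ is joined to $y$ by a maximal timelike geodesic \cite[Theorem~4.6]{LMO2}.
Along a unit speed maximal timelike geodesic $\eta:[0,l] \lra M$,
there is a smooth positive function $h$ on $(0,l)$ with $h'' \le -\Ric(\dot\eta)h/n$
(the proof of \cite[Theorem~5.7]{LMO2}, with $\psi=0$, $N=n$ and $\ez=1$).
The following result improves \cite[Theorem~5.7]{LMO2}.

\begin{theorem}[Bonnet--Myers theorem]\label{th:LBM}
Let $(M,L,\psi)$ be globally hyperbolic of dimension $n+1 \ge 2$,
$N \in (-\infty,0] \cup (n,+\infty]$, $\ez \in \R$ and $K>0$.
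Suppose that
\[ \Ric_N(v) \ge KF^2(v)\e^{\frac{4(\ez-1)}{n}\psi(v)} \qquad \text{for all } v \in \Omega. \]
\begin{enumerate}[{\rm (i)}]
\item If $\psi/n$ takes values in a compact interval $I$, then $\diam(M) \le 2T(I)\sqrt{n/K}$.
\item If $\ez \ne 1$ and $\e^{-\frac{2(\ez-1)}{n}\psi} \le b$,
then $\diam(M) \le b\,\cD(\mu,\ez)\sqrt{n/K}$.
\end{enumerate}
For $n \ge 2$, both constants are optimal, even among Lorentzian manifolds with $\psi \in C^\infty(M)$.
\end{theorem}

\begin{proof}
We may assume $K=n$.
Along a unit speed maximal timelike geodesic $\eta$, put $\phi:=\psi_\eta/n$.
Since $\mu-1=n/(N-n)$, the computation in Lemma~\ref{lm:Ricc} gives \eqref{eq:X}.
Then (i) and (ii) follow from Corollary~\ref{cr:two} and Proposition~\ref{pr:D}.

For optimality, let $l_0<T(I)$ and take $\phi$, $J$ and $t_1$ from Lemma~\ref{lm:smooth}.
Put $\varrho:=rJ$ and
\[ M:=(-t_1,t_1) \times \Sph^n, \qquad g:=-\td t^2+\varrho(t)^2g_{\Sph^n}, \qquad \psi:=n\phi(t). \]
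This spacetime is globally hyperbolic, as the fiber is compact,
and its timelike diameter is $2t_1>2l_0$.
The quadratic form $\Ric_N$ has no mixed terms,
and $\Ric_N(\partial_t)=nw(\phi)^{-2}$ by \eqref{eq:J}.
For a unit vector $e$ tangent to the sphere,
\[ \Ric_N(e)=\frac{\varrho''}{\varrho}+(n-1)\frac{1+(\varrho')^2}{\varrho^2}
 -n\phi'\frac{\varrho'}{\varrho}, \]
which is nonnegative on $M$ for small $r>0$, since $n \ge 2$.
Hence every timelike vector $v=v_0\partial_t+v_1e$ satisfies
\[ \Ric_N(v) \ge nw(\phi)^{-2}v_0^2 \ge nw(\phi)^{-2}F^2(v). \]
Thus the constant in (i) is optimal, and by Proposition~\ref{pr:D} so is the constant in (ii).
\end{proof}

\end{document}
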